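\documentclass{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A short construction of non-quasitoric toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52B05, Secondary 14M25, 57S12}
\keywords{fan, toric manifold, quasitoric manifold, Barnette sphere, affine dependence}

\begin{abstract}
We give a short elementary proof of Suyama's theorem that, in each complex
dimension $\geq 4$, infinitely many toric manifolds are not quasitoric.
The obstruction to polytopality consists of twelve triangles and three edges.
We realize it by non-singular cones, so it survives resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

A {\it toric manifold} of complex dimension $n$ is a smooth compact toric variety,
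that is, the variety $X=X(\Delta)$ of a non-singular complete fan $\Delta$ in $\mathbb{R}^n$.
Here a cone is {\it non-singular} if it is generated by part of a basis of $\mathbb{Z}^n$,
and a fan is non-singular if all its cones are.
The orbit space $X/(S^1)^n$ of the compact torus is a manifold with corners.
It is homeomorphic to a simple polytope when $X$ is projective or $n \leq 3$.
We give a new proof of the following result of Suyama \cite{S}.

\begin{theorem}\label{main theorem}
Let $n \geq 4$. Then infinitely many toric manifolds $X$ of complex dimension $n$
have the property that no simple polytope is homeomorphic to $X/(S^1)^n$
as a manifold with corners.
\end{theorem}

The orbit space of a {\it quasitoric manifold} \cite{DJ} is by definition a simple polytope,
so these toric manifolds are not quasitoric.
Civan \cite{C} proposed to obtain an example by resolving the singularities of a fan
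over the non-polytopal sphere of Barnette \cite{B}.
The difficulty is that a subdivision of a non-polytopal sphere may be polytopal.
Suyama overcame it by computing a resolution with ten new rays and $55$ maximal cones,
and then examining seven types of plane projections of a Schlegel diagram.
More recently, examples have been obtained from Bier spheres \cite{LTZ, FL}.
These rest on upper bounds for the number of polytopes and occur in higher dimensions.

For a simplicial fan $\Delta$, let $K_\Delta$ be its underlying simplicial complex.
We call it {\it polytopal} if it is isomorphic to the boundary complex of a simplicial polytope.
The faces of $X(\Delta)/(S^1)^n$ correspond to the cones of $\Delta$, with inclusions
reversed (see \cite{BP}). Hence, if this orbit space is homeomorphic to a simple polytope
as a manifold with corners, then $K_\Delta$ is the boundary complex of the dual polytope.
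So we need non-singular complete fans $\Delta$ for which $K_\Delta$ is not polytopal.

We follow Civan's plan, and we borrow seven of our eight vectors from \cite{S},
as well as the final step from one example to all the others.
The new point is that a $2$-dimensional subcomplex $L$, all of whose cones are already
non-singular, prevents polytopality. Therefore no resolution has to be computed.
The closest earlier obstruction that we know is that of Frick, Hu, Scheel and Simon
\cite[Remark 11]{FHSS}, who show that a certain $3$-ball containing $L$, on the same seven
vertices, lies in the boundary of no $4$-polytope.
In our fan that ball contains a singular cone, so it does not survive resolution.
We treat $L$ itself by counting signs in affine dependences, as in Radon's theorem.

In Section 2 we construct a complete fan containing $L$.
In Section 3 we show that $L$ prevents polytopality and deduce Theorem \ref{main theorem}.

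\section{A fan over the Barnette sphere}

Denote the standard basis of $\mathbb{Z}^4$ by $e_1,e_2,e_3,p$.
The index $i \in \{1,2,3\}$ is always read modulo $3$. Put
\begin{equation*}
d_i=p-e_i-2e_{i-1}, \qquad q=-p.
\end{equation*}
Think of $W=\{e_1,d_1,e_2,d_2,e_3,d_3\}$ as the vertex set of an octahedron,
and call the three pairs $\{e_i,d_i\}$ {\it diagonals}.
Let $L$ be the simplicial complex on $W \cup \{p\}$ whose maximal simplices are
\begin{itemize}
\item the three diagonals, and
\item the twelve triangles $\{p,u,v\}$, where $\{u,v\}$ is a pair in $W$ other than a diagonal.
\end{itemize}
Note that any two vertices of $L$ form an edge.

\begin{lemma}\label{fan}
There is a rational simplicial complete fan $\Delta$ in $\mathbb{R}^4$ such that
every simplex of $L$ generates a non-singular cone of $\Delta$.
\end{lemma}

\begin{proof}
{\it The triangles.}
Write $t^{\pm}=\max(\pm t,0)$ and define $\varphi\colon\mathbb{R}^4\to\mathbb{R}^4$ by
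\begin{equation*}
\varphi(t_1,t_2,t_3,s)=\sum_{i=1}^3 (t_i^+e_i+t_i^-d_i)+sp.
\end{equation*}
The equation $\varphi(t_1,t_2,t_3,s)=(x_1,x_2,x_3,y)$ reads
\begin{equation*}
t_i=x_i+2t_{i+1}^- \quad (i=1,2,3), \qquad s=y-t_1^--t_2^--t_3^-.
\end{equation*}
Substitution reduces it to one equation $t_1=g(t_1)$, where $g$ is a composite of three
continuous non-increasing functions $\mathbb{R}\to\mathbb{R}$.
Then $g$ is itself continuous and non-increasing, so it has exactly one fixed point.
Thus $\varphi$ is bijective.
Being linear on each orthant, it carries the fan of orthants to a simplicial complete fan $\Delta_0$.
The maximal cones of $\Delta_0$ are obtained by choosing one generator from each diagonal
and one from $\{p,q\}$. In particular, each triangle of $L$ generates a cone of $\Delta_0$.

{\it The diagonals.}
We insert these by three bistellar flips, using the identity
\begin{equation}\label{relation}
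e_i+d_i=q+2d_{i-1}+4e_{i+1},
\end{equation}
both sides of which equal $p-2e_{i-1}$.
The five vectors in \eqref{relation} span $\mathbb{R}^4$; let $C_i$ be the cone they generate.
By adding multiples of \eqref{relation}, we see that each point of $C_i$ has a unique
non-negative expression omitting a vector on the left side,
and a unique one omitting a vector on the right side.
This gives two triangulations of $C_i$.
They agree on the boundary, because an expression using all the vectors on one side
can be changed into one using all five, and so represents an interior point.

The first triangulation consists of the two maximal cones of $\Delta_0$ containing
$q,d_{i-1},e_{i+1}$. The second consists of three cones,
each having $e_i$ and $d_i$ among its generators.
The six cones of $\Delta_0$ which occur for $i=1,2,3$ are distinct,
since those for $i$ use $d_{i-1}$ and those for $i+1$ use $e_{i-1}$.
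So we may switch to the second triangulation in all three $C_i$,
and we get a simplicial complete fan $\Delta$.
Only cones containing $q$ have been removed,
so every simplex of $L$ generates a cone of $\Delta$.

{\it Non-singularity.}
The diagonal $\{e_i,d_i\}$ is part of the basis $e_1,e_2,e_3,d_i$ of $\mathbb{Z}^4$.
Each triangle of $L$ has the form $\{p,u,v\}$ with $u\in\{e_i,d_i\}$ and
$v\in\{e_{i+1},d_{i+1}\}$ for some $i$.
The matrix expressing $p,e_{i-1},u,v$ in terms of $p,e_{i-1},e_i,e_{i+1}$ is triangular
with diagonal entries $\pm1$, so $\{p,u,v\}$ is also part of a basis.
\end{proof}

\begin{remark}
The complex $K_\Delta$ is the Barnette sphere, but we use no property of that sphere.
The fact that $\Delta_0$ is a complete fan is also an instance of the partition theorem of \cite{STW}.
\end{remark}

\section{Proof of Theorem \ref{main theorem}}

The next lemma is the usual resolution of toric singularities (see \cite[\S 11.1]{CLS}).
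We recall its proof.

\begin{lemma}\label{resolution}
Any rational simplicial complete fan $\Delta$ has a non-singular refinement
in which no non-singular cone of $\Delta$ is subdivided.
\end{lemma}

\begin{proof}
The {\it multiplicity} of a maximal cone is the absolute value of the determinant of its
primitive generators. Suppose that the largest multiplicity is $m>1$,
attained by the cone with primitive generators $v_1,\ldots,v_n$.
Then there is a primitive lattice vector $v=\sum c_jv_j$ with $0\leq c_j<1$.
The cone $\tau$ generated by the $v_j$ with $c_j>0$ is singular.
The stellar subdivision at $v$ changes only the cones containing $\tau$, and these are all singular.
It replaces each maximal cone containing $\tau$ by the cones obtained by exchanging one
generator $v_j$ of $\tau$ for $v$, and such an exchange multiplies the multiplicity by $c_j<1$.
So fewer cones of multiplicity $m$ remain, and none of larger multiplicity appears.
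After finitely many steps all multiplicities are $1$.
\end{proof}

\begin{prop}\label{obstruction}
The boundary complex of a simplicial $4$-polytope has no subcomplex isomorphic to $L$.
\end{prop}

\begin{proof}
Suppose that a simplicial polytope $P\subset\mathbb{R}^4$ has such a subcomplex,
and let $x_v$ be the vertex of $P$ corresponding to $v\in W\cup\{p\}$.
By a {\it dependence} we mean a non-zero function $\lambda\colon W\cup\{p\}\to\mathbb{R}$
with $\sum\lambda(v)=0$ and $\sum\lambda(v)x_v=0$. It takes both signs. We claim that
\begin{equation}\label{radon}
\text{neither $\{\lambda>0\}$ nor $\{\lambda<0\}$ is a simplex of $L$.}
\end{equation}
Indeed, if one of these sets spanned a face of $P$, there would be an affine function $f$
vanishing on that face and positive at the other vertices of $P$.
Then $\sum\lambda(v)f(x_v)\neq0$, which is impossible for a dependence.
Since any two vertices of $L$ form an edge, \eqref{radon} implies that
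\begin{equation}\label{three}
\text{a dependence has at least three positive and three negative entries.}
\end{equation}

Any six points of $\mathbb{R}^4$ are affinely dependent.
So there are dependences $\mu$ and $\lambda$ with $\mu(p)=0$ and $\lambda(e_1)=0$.
By \eqref{three}, $\mu$ vanishes nowhere on $W$, and $\lambda(p)\neq0$;
we may assume $\lambda(p)>0$. For $t\in\mathbb{R}$ put
\begin{equation*}
\lambda_t=\lambda+t\mu, \qquad A_t=\{v\in W \mid \lambda_t(v)>0\}.
\end{equation*}
Each $\lambda_t$ is a dependence with $\lambda_t(p)>0$, and $|A_t|\leq3$ by \eqref{three}.
For each $v\in W$ there is exactly one $t$ with $\lambda_t(v)=0$;
call these values of $t$ {\it critical}.
If $t$ is critical, then $|A_t|=2$ by \eqref{three},
and $A_t\cup\{p\}\notin L$ by \eqref{radon}. Hence $A_t$ is a diagonal.

Let $t<t'$ be consecutive critical values and let $t<r<t'$.
No entry vanishes strictly between $t$ and $t'$, so $A_r$ contains both $A_t$ and $A_{t'}$.
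Since $|A_r|\leq3$ and distinct diagonals are disjoint, we get $A_t=A_{t'}$.
Thus $A_t$ is one and the same diagonal $\{e_i,d_i\}$ for all critical $t$.
This fails at the critical value where $\lambda_t(e_i)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Lemmas \ref{fan} and \ref{resolution}, there is a non-singular complete fan $\Delta'$
in $\mathbb{R}^4$ with $L\subset K_{\Delta'}$. Let $N$ be the number of its maximal cones.
The stellar subdivision of a maximal cone at the sum of its primitive generators
keeps the fan non-singular and raises the number of maximal cones by $3$.
It also keeps $L$, since $\dim L=2$.
So for each $k\geq0$ we have a non-singular complete fan $\Delta'_k$ with $N+3k$ maximal cones
and $L\subset K_{\Delta'_k}$.
By Proposition \ref{obstruction}, $K_{\Delta'_k}$ is not polytopal.

Now let $n\geq4$ and $X_k=X(\Delta'_k)\times(\mathbb{C}P^1)^{n-4}$.
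The simplicial complex of the fan of $X_k$ is the $(n-4)$-fold suspension of $K_{\Delta'_k}$.
Every complex is a vertex link in its suspension,
and a vertex link in a simplicial polytope is the boundary complex of the vertex figure.
Hence this iterated suspension is not polytopal,
and $X_k/(S^1)^n$ is not homeomorphic to a simple polytope as a manifold with corners.
Finally, the Euler characteristic of $X_k$ is the number $2^{n-4}(N+3k)$ of maximal cones
in its fan, so the $X_k$ are pairwise non-homeomorphic.
\end{proof}

\begin{remark}
The explicit fan with $18$ rays in \cite{S} also contains $L$, with $p$ written there as $e_4$.
So Proposition \ref{obstruction} replaces the case analysis for that example as well.
\end{remark}

\end{document}
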